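\documentclass{llncs}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{{\mathbb{R}}}
\def\E{{\mathbb{E}}}
\def\N{{\mathbb{N}}}
\def\Prob{{\mathbb{P}}}
\def\eps{\varepsilon}

\title{Almost-Euclidean subspaces of $\ell_1^N$ via block-diagonal
matrices: randomness reduction without mixed norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
Indyk and Szarek proved that, for any $\eps,\gamma>0$, about $N^\gamma$
random bits suffice to generate a subspace of $\ell_1^N$ of dimension
$\Omega(N)$ and distortion $1+\eps$. We give a simpler proof. It rests on one
observation: the tensor product of two almost-Euclidean subspaces is almost
Euclidean on the block-diagonal matrices $\mathrm{diag}(X,\ldots,X)$. The
argument needs no vector-valued function spaces, no Dvoretzky theorem for
mixed norms and no discretization of Gaussian variables. It samples a single
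small integer matrix and outputs an integer basis.
\end{abstract}

\section{Introduction}

As $y$ ranges over the nonzero vectors of $\R^N$, the ratio
$\|y\|_1/\|y\|_2$ takes every value between $1$ and $\sqrt N$. The
{\em distortion} of a subspace $E\subset\R^N$ is the largest value of this
ratio on $E$ divided by the smallest. By classical results, there are
subspaces of dimension proportional to $N$ and distortion
$1+\eps$~\cite{FLM}, and subspaces of dimension $(1-\eta)N$ and bounded
distortion~\cite{Kas}.

These subspaces are chosen at random, whereas applications such as
compressive sensing call for explicit ones. The explicit constructions give
up either proportional dimension~\cite{Ind} or bounded distortion~\cite{GLR},
and achieving both is still listed as an open problem in~\cite{Bha}. A second
line of work reduces the number of random bits, first to
$O(N)$~\cite{AM,LS} and then to $O(N^\gamma)$~\cite{GLW}. Indyk and
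Szarek~\cite{IS} showed that sublinear randomness is compatible with
distortion $1+\eps$. Figure~\ref{f:table} summarizes these results.

\begin{figure}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Reference & Distortion & Dimension & Random bits\\
\hline
\cite{Ind} & $1+\eps$ & $N^{1-o(1)}$ & none\\
\cite{GLR} & $(\log N)^{O_\eta(\log\log\log N)}$ & $(1-\eta)N$ & none\\
\hline
\cite{AM,LS} & $O_\eta(1)$ & $(1-\eta)N$ & $O(N)$\\
\cite{GLW} & $2^{O_\eta(1/\gamma)}$ & $(1-\eta)N$ & $O(N^\gamma)$\\
\cite{IS}, reproved here & $1+\eps$ & $(c\eps\gamma)^{O(1/\gamma)}N$
 & $O(N^\gamma)$\\
\hline
\end{tabular}
\caption{Constructions of subspaces of $\ell_1^N$, for fixed
$\eps,\eta,\gamma\in(0,1)$.}
\label{f:table}
\end{center}
\end{figure}

\paragraph{Our result} We give a new proof of the main theorem of~\cite{IS},
in the following form.

\begin{theorem}\label{main}
Let $\eps,\gamma\in(0,1)$ and $N\in\N$. From at most $N^\gamma$ random bits,
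a deterministic algorithm computes, in time polynomial in $N$, a number $M>0$
and an integer basis of a subspace $E\subset\R^N$ of dimension
$m\ge c(\eps,\gamma)N$ such that
\begin{equation}\label{e:main}
\forall y\in E,\qquad
(1-\eps)M\|y\|_2\le\|y\|_1\le(1+\eps)M\|y\|_2 .
\end{equation}
It succeeds with probability at least $99\%$. One can take
$c(\eps,\gamma)=(c\eps\gamma)^{5\lceil2/\gamma\rceil}$, with $c>0$ universal.
\end{theorem}

Theorem~1 of~\cite{IS} allows
$\max\{N^\gamma,C(\eps,\gamma)\}\log(N/(\eps\gamma))$ bits. This is at least
$N^\gamma$ for $N\ge3$, and for smaller $N$ we use no bits, so that theorem
follows. Our $c(\eps,\gamma)$ has the form $(c\eps\gamma)^{O(1/\gamma)}$
announced in~\cite{IS}. The numerical factor in the exponent, which is not
part of their theorem, is larger than in the sample value
$(c\eps\gamma)^{3/\gamma}$ quoted at the end of that paper.

\paragraph{Overview of techniques} The plan of sampling a subspace in
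dimension about $N^{1/k}$ and tensoring $k$ copies of it is due to Indyk and
Szarek. They show that lower bounds for $\|y\|_1/\|y\|_2$ multiply under
tensoring, and take the upper bound from the Cauchy--Schwarz inequality. For
subspaces of $\ell_1$ of dimension at least two these bounds cannot be close,
as Szarek and Wolff prove in~\cite{SW}. The proof in~\cite{IS} therefore
moves to the mixed norm $\ell_1^n(\ell_2^B)$. It establishes the tensoring
inequality for Hilbert-space-valued functions, computes the spherical mean of
the mixed norm, and applies Dvoretzky's theorem to that norm. At the end, a
second random embedding leads back to $\ell_1$.

We stay in $\ell_1$ throughout. Suppose that the matrices $A$ and $U$ embed
Euclidean spaces almost isometrically into $\ell_1$. Their tensor product is
the map $Y\mapsto AYU^\top$, and Fubini's theorem identifies the norm that it
induces:
\[
\|AYU^\top\|_1\approx\sqrt{\pi/2}\;\E\|Yg\|_2 ,
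\]
where $g$ is a standard Gaussian vector. The estimate is two-sided. The right
side fails to be a Euclidean norm of $Y$ only because $\|Yg\|_2$ fluctuates.
But if $Y$ consists of $B$ copies of a matrix $X$ along the diagonal, then
$\|Yg\|_2^2$ is a sum of $B$ independent, identically distributed terms, and
$\E\|Yg\|_2$ equals $\sqrt B\,\|X\|_2$ up to a relative error $1/B$.
Restricting to such $Y$ divides the dimension by just $B^2$, and the result
is again an almost isometric embedding into $\ell_1$, up to scaling. So the
step can be repeated.

This step, proved in Section~\ref{s:tensor}, is the new ingredient. It is
deterministic and accepts any initial embedding. In Section~\ref{s:constr} we
obtain one from random signs by the usual net argument, and iterate.

\section{Tensoring embeddings into $\ell_1$}\label{s:tensor}

Both norms in (\ref{e:main}) are computed in $\R^N$, so we keep track of the
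$\ell_1$ and the $\ell_2$ norm of the image. One argument covers both, and
throughout $p\in\{1,2\}$.

\paragraph{Norms and distortion} For a matrix $Y$, we write $\|Y\|_p$ for the
$\ell_p$ norm of its array of entries. For an injective matrix $A$, put
\[
D_p(A)=\max_{\|x\|_2=1}\|Ax\|_p\Big/\min_{\|x\|_2=1}\|Ax\|_p .
\]
The range of $A$ then has distortion at most $D_1(A)D_2(A)$. If $g$ is a
standard Gaussian vector and $v$ is a fixed vector, then
\[
\E|\langle v,g\rangle|^p=\kappa_p\|v\|_2^p,
\qquad\mbox{where }\ \kappa_1=\sqrt{2/\pi},\quad\kappa_2=1 .
\]

\paragraph{Block products} Fix an integer $B\ge2$. Let $A$ be an $n\times Br$
matrix and $U$ an $n'\times Bs$ matrix. Cut them into blocks of equal width,
$A=[A_1\cdots A_B]$ and $U=[U_1\cdots U_B]$, and define the $nn'\times rs$
matrix
\[
A*U=\sum_{b=1}^B A_b\otimes U_b .
\]
As a linear map, it sends an $r\times s$ matrix $X$ to
\[
\sum_{b=1}^B A_bXU_b^\top=AYU^\top,
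\qquad\mbox{where }\ Y=\mathrm{diag}(X,\ldots,X).
\]

\medskip
We need two lemmas. The first is the classical Gaussian averaging argument of
Marcinkiewicz and Zygmund~\cite{MZ}; the same identity underlies the bound
in~\cite{SW}.

\begin{lemma}\label{l:fubini}
Scale $A$ and $U$ so that the minima of $\|Ax\|_p$ and $\|Ux\|_p$ on the unit
spheres equal $1$. Then, for every $Br\times Bs$ matrix $Y$,
\[
\E\|Yg\|_2^p\ \le\ \kappa_p\|AYU^\top\|_p^p\ \le\
D_p(A)^pD_p(U)^p\;\E\|Yg\|_2^p .
\]
\end{lemma}
\begin{proof}
If $v_1,\ldots,v_n$ are the rows of $AY$, then $Uv_1,\ldots,Uv_n$ are the
rows of $AYU^\top$, and
\[
\kappa_p\sum_i\|Uv_i\|_p^p\ \ge\ \kappa_p\sum_i\|v_i\|_2^p
\ =\ \E\|AYg\|_p^p\ \ge\ \E\|Yg\|_2^p .
\]
The first inequality can be reversed at the cost of a factor $D_p(U)^p$, and
the second at the cost of a factor $D_p(A)^p$. \qed
\end{proof}

\begin{lemma}\label{l:diag}
Let $\|X\|_2=1$, let $Y=\mathrm{diag}(X,\ldots,X)$ have $B$ blocks, and put
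$Z=\|Yg\|_2$. Then $\E Z^2=B$ and $(1-1/B)\sqrt B\le\E Z\le\sqrt B$.
\end{lemma}
\begin{proof}
The eigenvalues $\lambda_j$ of $X^\top X$ are nonnegative and sum to $1$. By
rotation invariance, $Z^2$ is a sum of $B$ independent copies of
$\sum_j\lambda_jg_j^2$, which has mean $1$ and variance
$2\sum_j\lambda_j^2\le2$. Hence $\E Z^2=B$ and $\E(Z^2-B)^2\le2B$. Since
$|Z-\sqrt B|\le|Z^2-B|/\sqrt B$, we get
\[
0\ \le\ \E(Z-\sqrt B)^2\ =\ 2B-2\sqrt B\;\E Z\ \le\ 2 ,
\]
which gives both bounds on $\E Z$. \qed
\end{proof}

Together the lemmas show that distortion is nearly submultiplicative under
the block product.

\begin{proposition}\label{mult}
If $A$ and $U$ are injective, then so is $A*U$, and
\[
D_p(A*U)\le\frac B{B-1}\,D_p(A)\,D_p(U).
\]
\end{proposition}
\begin{proof}
Rescaling does not change $D_p$, so we may apply Lemma~\ref{l:fubini}. For
$\|X\|_2=1$ it places $\kappa_p^{1/p}\|(A*U)X\|_p$ between $(\E Z^p)^{1/p}$
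and $D_p(A)D_p(U)(\E Z^p)^{1/p}$. By Lemma~\ref{l:diag}, $(\E Z^p)^{1/p}$
lies between $(1-1/B)\sqrt B$ and $\sqrt B$. \qed
\end{proof}

\section{The construction}\label{s:constr}

\subsection{A small random matrix}

The initial embedding comes from the standard net argument, as
in~\cite{FLM}, with no attempt to save randomness. We use sums of random
signs in place of Gaussian entries, so that nothing has to be rounded. Three
textbook facts are needed.

\begin{itemize}
\item[(a)] Let $S=\sum_jt_j\sigma_j$, where the $\sigma_j$ are independent
uniform signs and $\sum_jt_j^2=1$. Then $\Prob(|S|>t)\le2e^{-t^2/2}$ for
$t\ge0$ (Hoeffding's inequality, \cite[Section~2.2]{Ver}), and
$\big|\E|S|-\kappa_1\big|\le\sum_j|t_j|^3$ (the Berry--Esseen theorem for
Lipschitz functions; for the constant $1$ see \cite[Theorem~1.1]{Gol} or
\cite[Theorem~4]{Tyu}).
\item[(b)] If $\Prob(|W|>t)\le2e^{-t/2}$ for all $t\ge0$, and
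$0<\delta\le1$, then the average of $n$ independent copies of $W$ is within
$\delta$ of $\E W$, except with probability $2e^{-c_0\delta^2n}$. Here
$c_0>0$ is universal (Bernstein's inequality, \cite[Section~2.8]{Ver}).
\item[(c)] The unit sphere of $\ell_2^d$ contains a $\delta$-net of at most
$(1+2/\delta)^d$ points \cite[Section~4.2]{Ver}.
\end{itemize}

Let $K=\lceil3/c_0\rceil$.

\begin{lemma}\label{l:seed}
Let $B\ge25$ and $n\ge KB^3d$. Let $A$ be an $n\times d$ matrix with
independent entries, each a sum of $B^2$ independent uniform signs. With
probability at least $99\%$, $A$ is injective and $D_p(A)\le e^{10/B}$ for
$p=1,2$.
\end{lemma}
\begin{proof}
Fix a unit vector $x$. The coordinates of $Ax/B$ are independent copies of a
sum $S$ as in (a), with all $|t_j|\le1/B$. So
$\big|\E|S|^p-\kappa_p\big|\le1/B$, and $W=|S|^p$ satisfies the hypothesis
of~(b). Consider the seminorm $f_p(x)=(n\kappa_p)^{-1/p}\|Ax/B\|_p$. By (b)
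with $\delta=1/B$,
\begin{equation}\label{e:point}
|f_p(x)-1|\le|f_p(x)^p-1|\le\frac2{\kappa_pB}\le\frac3B ,
\end{equation}
except with probability $2e^{-c_0n/B^2}\le2e^{-3Bd}$. By (c), the sphere has
a $(1/B)$-net of at most $e^{2Bd}$ points. Hence (\ref{e:point}) holds on the
whole net and for both $p$, except with probability $4e^{-Bd}<0.01$.

Suppose that it does, and let $\Delta$ be the maximum of $|f_p-1|$ on the
sphere. Comparing each unit vector with the nearest point of the net gives
$\Delta\le3/B+(1+\Delta)/B$, that is, $\Delta\le4/(B-1)$. So $A$ is injective
and $D_p(A)\le(B+3)/(B-5)\le e^{10/B}$. \qed
\end{proof}

\subsection{Iterating the block product}

We now prove Theorem~\ref{main}. Set
\[
k=\lceil2/\gamma\rceil,\qquad B=\lceil48k/\eps\rceil,\qquad
L=KB^5,\qquad q=\lfloor N^{1/k}/L\rfloor .
\]
We shall obtain $m\ge(2L)^{-k}N$. Since $B\le147/(\eps\gamma)$, this gives
the stated value of $c(\eps,\gamma)$. If $q=0$, then $N<L^k$, and a
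coordinate axis with $M=1$ will do.

If $q\ge1$, sample $A$ as in Lemma~\ref{l:seed}, with $n=Lq$ and $d=B^2q$.
This takes $ndB^2\le n^2\le N^{2/k}\le N^\gamma$ random bits. Define
\[
T_1=A,\qquad T_{j+1}=A*T_j .
\]
By induction, $T_j$ has $n^j$ rows and $B^2q^j$ columns; in particular all
the products are defined. Pad $T_k$ with zero rows until it has $N$ rows, and
let $E$ be its range.

Assume that the conclusion of Lemma~\ref{l:seed} holds. By
Proposition~\ref{mult}, $T_k$ is injective, so its columns form a basis of
$E$. As $q\ge N^{1/k}/(2L)$, we have $m=B^2q^k\ge(2L)^{-k}N$. Since
$B/(B-1)\le e^{2/B}$, the proposition also gives
\[
D_p(T_k)\le e^{12k/B}\le e^{\eps/4}\qquad(p=1,2).
\]
Thus $E$ has distortion at most $e^{\eps/2}$. Let $M=\|y_0\|_1/\|y_0\|_2$,
where $y_0$ is the first column of $T_k$. For every nonzero $y\in E$, the
ratio $\|y\|_1/\|y\|_2$ lies between $e^{-\eps/2}M$ and $e^{\eps/2}M$, and
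(\ref{e:main}) follows. (Since $e^{2\eps/3}\le1+\eps$, any rational number
within a factor $e^{\eps/6}$ of $M$ serves as well.)

Finally, $q\ge1$ implies $L^k\le N$, so there are at most $\log_2N$ steps.
Each computes at most $N^2$ entries, and each entry is a sum of $B\le N$
products. By induction, the entries of $T_j$ are integers of absolute value
at most $B^{3j}\le N$. The running time is therefore polynomial in $N$, and
Theorem~\ref{main} is proved. \qed

\end{document}
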